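\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{\sc A short proof of the growth of $A(A+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $A$ be a subset of the prime field $F_p.$ Garaev and Shen proved
that $|A(A+1)|\ge |A|^{106/105+o(1)}$ whenever $|A|<p^{1/2}.$ We give
a short self-contained proof of the stronger estimate
$$
|A(A+1)|\gg |A|^{5/4},\qquad |A|\le p^{2/3}.
$$
The proof consists of solving one linear system and counting roots of
polynomials in one variable. It needs no incidence theorem, no sumset
inequality and no form of B\'ezout's theorem. The same argument gives
the bounds of Garaev and Shen for large subsets of $F_p$ and for sets
of real numbers.
\end{abstract}

\section{Introduction}

Let $p$ be a prime, let $F_p$ be the field with $p$ elements, and for
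a non-empty set $A\subset F_p$ put
$$
A(A+1)=\{a(a'+1):\ a,a'\in A\}.
$$
Following the sum-product theorem of Bourgain, Katz and
Tao~\cite{BKT}, Bourgain~\cite{B} showed that this set is larger than
$A$ by a power of $p$ when $|A|\sim p^{\alpha}$ with $0<\alpha<1.$
The main theorem of Garaev and Shen~\cite{GS} is the explicit bound
\begin{equation}
\label{eqn:GS}
|A(A+1)|\ge |A|^{106/105+o(1)},\qquad |A|<p^{1/2}.
\end{equation}
Its proof combines a Balog--Szemer\'edi--Gowers theorem, a variant of
the sum-product estimate and Ruzsa's inequalities. Jones and
Roche-Newton~\cite{JR} raised the exponent to $57/56.$ For small sets,
the incidence theorem of Stevens and de Zeeuw~\cite{SZ} gives $6/5,$
and Warren~\cite{W} obtained $11/9$ up to logarithms.

Recently Lewko~\cite{L} and, independently, Miao and Xie~\cite{MX}
proved the Szemer\'edi--Trotter theorem in $F_p^2.$ Yu~\cite{Y}
compares the two arguments, and a two-page proof has been announced
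in~\cite{Two}. The shortest route to~\eqref{eqn:GS} that we know of is
to prove that theorem and then apply the argument of Elekes~\cite{El},
which leads to the exponent $5/4.$ In this note we reach the same
exponent directly.

\begin{theorem}
\label{thm:main} If $A\subset F_p$ and $|A|\le p^{2/3},$ then
$$
|A(A+1)|\gg |A|^{5/4}.
$$
\end{theorem}

All implied constants are absolute, so Theorem~\ref{thm:main}
contains~\eqref{eqn:GS}.

The simplification comes from a special feature of the Elekes type
lines used in~\cite{GS} for real sets: after a projective
transformation, they form $|A|$ families of $|A|$ parallel lines. A
polynomial that vanishes on $h$ lines of slope $b$ has its highest
homogeneous part divisible by $(y-bx)^h.$ This reduces the problem to
multiple roots of polynomials in one variable, and a Wronskian counts
those. For general lines, the proofs in~\cite{L} and~\cite{MX} have to
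split the auxiliary polynomial into irreducible factors, prove a
B\'ezout type bound for the polynomial and its derivative, and handle
the degenerate factors by a second incidence count. None of these
three steps occurs here.

The separate ingredients are known. The auxiliary polynomial is that
of Miao and Xie~\cite{MX}; see~\cite[Section~3]{Y}. Reading directions
from the highest homogeneous part is familiar from Dvir's work on
Kakeya sets~\cite{D}. The Wronskian estimate, Lemma~\ref{lem:W} below,
is classical. Guruswami and Kopparty~\cite{GK} used it for subspace
designs, and it also appears in the paper of Pham, Shen, Tran and
Xue~\cite{PSTX} on incidences and distances. Our contribution is to
combine these ingredients by means of the parallel families. The text
of~\cite{Two} was not available to us, so the comparison of methods
above does not cover it.

The argument also applies to three sets in any field. From now on $F$
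is a field of characteristic $p,$ with the convention that $p=\infty$
in characteristic zero.

\begin{theorem}
\label{thm:three} Let $A,B,C$ be finite non-empty subsets of
$F\setminus\{0\}$ with $-1\notin A.$ Then
$$
|AB|\cdot|(A+1)C|\ge \frac1{12}\min\Bigl\{p\,|A|,\
\sqrt{|A|^3|B||C|}\Bigr\}.
$$
\end{theorem}

For $F=\mathbb{R}$ this gives Theorem~3 of~\cite{GS}. For $F=F_p,$
the square root is the geometric mean of $p|A|$ and $|A|^2|B||C|/p,$
and therefore
$$
|AB|\cdot|(A+1)C|\gg \min\Bigl\{p\,|A|,\ \frac{|A|^2|B||C|}{p}\Bigr\}.
$$
This is Theorem~2 of~\cite{GS}, proved there with character sums.
(That statement allows $-1\in A.$ It is trivial for $A=\{-1\},$ and
otherwise one deletes $-1$ from $A.$) Up to constants, both of our
theorems also follow from the incidence theorem of~\cite{L}, so the
point of this note is the proof.

\section{Proof of Theorem~\ref{thm:main}}

We need two lemmas. The first says that a space of polynomials of
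small dimension has few roots of high multiplicity.

\begin{lemma}
\label{lem:W} Let $V\subset F[y]$ be a vector space of polynomials of
degree less than $d,$ where $d\le p,$ and let $1\le\dim V\le m<h.$
Suppose that for each $b$ in a finite set $S\subset F$ the space $V$
contains a non-zero multiple of $(y-b)^h.$ Then
$$
|S|(h-m)<md.
$$
\end{lemma}

\begin{proof}
By elimination, $V$ has a basis of monic polynomials $f_1,\ldots,f_r$
of degrees $d_1<\ldots<d_r<d.$ Their Wronskian
$$
W=\det\bigl(f_i^{(j)}\bigr)_{1\le i\le r,\ 0\le j<r}
$$
has degree less than $md.$ It is non-zero, because its coefficient of
$y^{d_1+\ldots+d_r-r(r-1)/2}$ is the Vandermonde determinant
$$
\det\bigl(d_i(d_i-1)\cdots(d_i-j+1)\bigr)=\prod_{i<i'}(d_{i'}-d_i),
$$
and $0<d_{i'}-d_i<p.$ A change of basis multiplies $W$ by a non-zero
constant. For $b\in S,$ take a basis containing a multiple of
$(y-b)^h.$ The corresponding row, and hence $W,$ is divisible by
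$(y-b)^{h-m}.$ Thus $|S|(h-m)\le\deg W<md.$
\end{proof}

\begin{lemma}
\label{lem:parallel} Let $P\subset F^2$ and $B\subset F$ be finite
sets, and let $h,m,n$ be positive integers with
\begin{equation}
\label{eqn:m}
mn\le p,\qquad 2m\le\min\{|B|,h\},\qquad 4m^2n\le |B|h.
\end{equation}
Suppose that for every $b\in B$ there are $h$ distinct lines of slope
$b,$ each containing at least $n$ points of $P.$ Then $|P|>mn^2/3.$
\end{lemma}

\begin{proof}
Assume that $|P|\le mn^2/3.$ We look for a polynomial $\Phi(x,y,s),$
of total degree less than $mn$ in $x,y$ and of degree less than $m$ in
$s,$ such that
\begin{equation}
\label{eqn:jets}
t^m \mid \Phi(u+t,\,v+st,\,s)\quad\text{in } F[s,t]
\qquad\text{for all } (u,v)\in P.
\end{equation}
The coefficient of $t^j$ here has degree less than $m+j$ in $s.$ So
each point imposes at most $\sum_{j=0}^{m-1}(m+j)<3m^2/2$ homogeneous
linear conditions, and there are at most $m^3n^2/2$ conditions in all.
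Since $\Phi$ has $m\cdot mn(mn+1)/2>m^3n^2/2$ coefficients, a non-zero
solution exists.

Let $y=bx+c$ be one of the given lines. By~\eqref{eqn:jets} with
$s=b,$ the polynomial $\Phi(x,bx+c,b)$ has at least $n$ roots of
multiplicity at least $m.$ Its degree is less than $mn,$ so it is
zero. Hence, if $c_1,\ldots,c_h$ are the intercepts of the given lines
of slope $b,$ the factor theorem over $F[x]$ gives
\begin{equation}
\label{eqn:div}
(y-bx-c_1)\cdots(y-bx-c_h)\ \big|\ \Phi(x,y,b).
\end{equation}

Let $H(x,y,s)$ be the sum of the terms of $\Phi$ of highest total
degree in $x,y.$ Then $H(x,y,b)$ is either zero or the highest
homogeneous part of $\Phi(x,y,b).$ By~\eqref{eqn:div}, in both cases
it is divisible by $(y-bx)^h.$ Setting $x=1,$ we obtain
$$
(y-b)^h \mid H(1,y,b)\qquad\text{for all } b\in B.
$$

Write $H(1,y,s)=\sum_{i=0}^{m-1}s^ig_i(y).$ This polynomial is
non-zero, as $H$ is homogeneous in $x,y.$ Therefore $H(1,y,b)$ is the
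zero polynomial for fewer than $m$ values of $b.$ Applying
Lemma~\ref{lem:W} to the span of $g_0,\ldots,g_{m-1},$ with $d=mn,$ we
get
$$
|B|h/4\le(|B|-m)(h-m)<m^2n,
$$
which contradicts~\eqref{eqn:m}.
\end{proof}

We now deduce Theorem~\ref{thm:main}. After deleting at most two
elements, we may suppose that $0,-1\notin A.$ We may also suppose that
$n=|A|\ge4.$ Put $B=A+1,$ $C=A$ and
\begin{equation}
\label{eqn:P}
P=\Bigl\{\Bigl(-\frac1w,\ \frac zw\Bigr):\ z\in AB,\ w\in(A+1)C\Bigr\}.
\end{equation}
For $b\in B$ and $c\in C,$ the line $y=bx+b/c$ passes through the $n$
distinct points
$$
\Bigl(-\frac1{(a+1)c},\ \frac{ab}{(a+1)c}\Bigr)\in P,\qquad a\in A.
$$
For each slope $b$ there are $h=|C|$ such lines. Since $|B|=h=n$ and
$n^{3/2}\le p,$ the integer $m=\lfloor\sqrt n/2\rfloor\ge\sqrt n/4$
satisfies~\eqref{eqn:m}. By Lemma~\ref{lem:parallel},
$$
|A(A+1)|^2\ge|P|>\frac{mn^2}{3}\ge\frac{n^{5/2}}{12},
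$$
and Theorem~\ref{thm:main} is proved.

\section{Proof of Theorem~\ref{thm:three}}

Only the choice of $m$ changes. Put
$$
n=|A|,\qquad Q=|AB|\cdot|(A+1)C|,\qquad
M=\min\Bigl\{\frac pn,\ \sqrt{\frac{|B||C|}{n}}\Bigr\}.
$$
We have to show that $Q\ge Mn^2/12.$ Trivially,
$$
Q\ge\max\{n,|B|\}\cdot\max\{n,|C|\}.
$$
If $M<2,$ the bound $Q\ge n^2$ suffices. If $M>|B|,$ then
$M^2n\le|B||C|<M|C|,$ and so $Q\ge n|C|>Mn^2.$ The case $M>|C|$ is
symmetric.

In the remaining case $2\le M\le\min\{|B|,|C|\},$ and the integer
$m=\lfloor M/2\rfloor\ge M/4$ satisfies~\eqref{eqn:m} with $h=|C|.$
The construction of the set~\eqref{eqn:P} and of its lines used only
that $-1\notin A$ and $0\notin B\cup C.$ Hence
Lemma~\ref{lem:parallel} gives
$$
Q\ge|P|>\frac{mn^2}{3}\ge\frac{Mn^2}{12},
$$
as required.

\bigskip

{\bf Remark}. Lemma~\ref{lem:parallel} also yields the sum-product
estimate with Elekes' exponent. Let $0\notin A,$ and take the points
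$(1/w,z/w)$ with $z\in A+A$ and $w\in AA.$ For $b,c\in A,$ the line
$y=bx+1/c$ contains the $|A|$ points given by $z=a+b,$ $w=ac,$ where
$a\in A.$ The choice of $m$ made in Section~2 then gives
$|A+A|\cdot|AA|\gg|A|^{5/2}$ for $|A|\le p^{2/3}.$

\end{document}
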